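\documentclass[a4paper,12pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\title{A short proof of the classification of $(2g+1)$-dimensional
representations of mapping class groups of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\M}[1]{\operatorname{Mod}(#1)}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\T}{\mathcal T}
\newcommand{\HC}{H_{\C}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}
\maketitle

\begin{abstract}
Kasahara classified the $(2g+1)$-dimensional complex linear representations
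of the pure mapping class group of a surface of genus $g \geq 7$ in terms of
a twisted $1$-cohomology group. We give a short proof of his theorem, for any
number of boundary components and punctures. It uses only the perfectness of
the group, a standard set of Dehn twist generators, and elementary linear
algebra. For $g \geq 6$ it needs no earlier theorem on low dimensional
representations. With the genus $3$ case of the theorem of Franks--Handel and
Korkmaz, it covers all $g \geq 4$, and this bound is sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

The smallest linear representations of a mapping class group come from the
homology of the surface. For the pure mapping class group in genus $g \geq 3$,
Franks--Handel \cite{FH} and Korkmaz \cite{Kor} proved that every complex
representation of dimension less than $2g$ is trivial, and Korkmaz proved
that the symplectic representation is the only nontrivial one of dimension
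$2g$. In dimension $2g+1$ there can be nonsplit extensions, such as the one
studied by Trapp \cite{Tra}. Kasahara \cite{Kas} classified the
representations of this dimension for $g \geq 7$. His proof combines the two
theorems above with an analysis of eigenspaces, a cohomology computation of
Morita \cite{Mor}, and a long calculation with matrices.

Several authors have since reached higher dimensions. For surfaces with at
most one boundary component or puncture, Kaufmann--Salter--Zhang--Zhong
\cite{KSZZ} classified the representations of dimension at most $3g-3$, which
gives Kasahara's theorem for these surfaces when $g \geq 4$. Zhong \cite{Zho}
obtained related results for further surfaces. Brevidelli \cite{Br1, Br2}
singled out the relation
\begin{equation}\label{intro-rel}
 (t_a - 1)(t_b - 1) = 0
 \quad \text{for disjoint nonseparating curves $a$ and $b$,}
\end{equation}
where $t_a$ is the Dehn twist along $a$. For surfaces with at most one
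boundary component, he determined the quotient of the group algebra by this
relation and extended the classification to dimension $4g-4$. Kim--Wan
\cite{KW} established \eqref{intro-rel} in a range of dimensions quadratic in
$g$. All these classifications start from the theorems of Franks--Handel and
Korkmaz, and those of \cite{KSZZ, Br2, KW} also draw on Johnson's work on the
Torelli group.

In this paper we prove Kasahara's theorem in two short steps. First, we obtain
\eqref{intro-rel} by applying Schur's lemma to one composition factor of the
restriction to a cut surface. Second, we show that a nontrivial irreducible
representation satisfying \eqref{intro-rel} is the symplectic one, by writing
down the isomorphism along a tree of generators. The two steps together
supply the lower bound on dimensions that the first step needs in the next
genus. For $g \geq 6$ the proof therefore does not use even the theorems of
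Franks--Handel and Korkmaz. It involves no Jordan forms, no cohomology
computation, no Torelli group, and no representation theory of the symplectic
group.

\subsection{Statement of the classification result}

\subsubsection*{Setting}

We follow the notation of \cite{Kas}. Let $S = S_{g,r}^p$ be a compact
connected oriented surface of genus $g$, with $p \geq 0$ boundary components
and $r \geq 0$ interior marked points, called punctures. Its pure mapping
class group $\M{S}$ consists of the isotopy classes of orientation preserving
homeomorphisms, where homeomorphisms and isotopies fix every puncture and
every boundary point. We write $X_0$ for the set of conjugacy classes of
nontrivial homomorphisms $\M{S} \to \GL(2g+1,\C)$. Passing to the dual
representation is an involution $\iota$ of $X_0$, with fixed point set
$\Fix(\iota)$.

\subsubsection*{Symplectic representation $\rho_0$}

Cap the boundary of $S$ with disks and forget the punctures to get a closed
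surface $\bar S$. The action of $\M{S}$ on $\HC = H_1(\bar S;\C) \cong \C^{2g}$
is the symplectic representation $\rho_0$. It is irreducible (see
Section~\ref{prelim}), and the intersection form identifies it with its dual.

\subsubsection*{Crossed homomorphism and linear representation}

For a map $c : \M{S} \to \HC$, put
\begin{equation}\label{phic}
 \phi_c(f) = \begin{pmatrix} \rho_0(f) & c(f) \\ 0 & 1 \end{pmatrix}.
\end{equation}
Then $\phi_c$ is a representation exactly when $c$ is a \emph{crossed
homomorphism}, that is, $c(ff') = c(f) + \rho_0(f)c(f')$. The space
$H^1(\M{S};\HC)$ is the quotient of the space of crossed homomorphisms by the
\emph{principal} ones $f \mapsto \rho_0(f)w - w$, where $w \in \HC$. By
Lemma~\ref{extensions} below, $c \mapsto [\phi_c]$ induces a mapping
\[
 \bar\sigma : H^1(\M{S};\HC)/\C^\times \longrightarrow X_0/\langle\iota\rangle .
\]
The following is \cite[Theorem 1.1]{Kas}, where it is stated for $g \geq 7$.

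\begin{theorem}\label{main}
Let $g \geq 4$ and $p, r \geq 0$.
\begin{enumerate}
 \item[(1)] The mapping $\bar\sigma$ is a bijection.
 \item[(2)] The only element of $\Fix(\iota)$ is $[\phi_0]$, the class of the
 direct sum of $\rho_0$ and the trivial representation of dimension $1$.
\end{enumerate}
\end{theorem}

Since $\phi_c$ and its dual are reducible, we get:

\begin{corollary}\label{cor}
For $g \geq 4$, every $(2g+1)$-dimensional complex representation of $\M{S}$
is reducible.
\end{corollary}

\begin{remark}
The corollary, and hence the theorem, fails for $g=3$. As noted by Kim--Wan
\cite[Section 1]{KW}, the group $\M{S}$ then surjects onto
$\operatorname{Sp}(6,\mathbb F_2)$, which has an irreducible complex
representation of dimension $7$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

Everything except the surjectivity of $\bar\sigma$ is formal, and for this
part we argue essentially as in \cite[Section 1.2]{Kas}.

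\begin{lemma}\label{extensions}
Let $g \geq 2$, and let $c, c' : \M{S} \to \HC$ be crossed homomorphisms.
\begin{enumerate}
 \item[(1)] $[\phi_c] = [\phi_{c'}]$ if and only if
 $[c'] \in \C^\times \cdot [c]$ in $H^1(\M{S};\HC)$.
 \item[(2)] $[\phi_c] = \iota[\phi_{c'}]$ if and only if $[c] = [c'] = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\HC$ has no nonzero trivial quotient, an isomorphism from $\phi_c$
to $\phi_{c'}$ carries $\HC$ to $\HC$. By Schur's lemma it has the form
$\left(\begin{smallmatrix} \alpha I & w \\ 0 & \beta \end{smallmatrix}\right)$
with $\alpha, \beta \in \C^\times$ and $w \in \HC$. A matrix of this form
intertwines $\phi_c$ and $\phi_{c'}$ exactly when
$\alpha c(f) - \beta c'(f) = \rho_0(f)w - w$ for all $f$.

(2) The dual of $\phi_{c'}$ has a nonzero fixed vector, namely the last
coordinate function. So if $[\phi_c] = \iota[\phi_{c'}]$, then $\phi_c$ fixes
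a nonzero vector. This vector is not in $\HC$, so we may scale it to be
$(w,1)$. Then $c(f) = w - \rho_0(f)w$, and $[c]=0$. By symmetry $[c']=0$. The
converse follows from (1), because $\phi_0$ is self-dual.
\end{proof}

Thus $\bar\sigma$ is well defined and injective. The substance of
Theorem~\ref{main} is the next statement, which is proved in
Section~\ref{dichotomy}.

\begin{theorem}\label{surj}
If $g \geq 4$, then every element of $X_0$ is $[\phi_c]$ or $\iota[\phi_c]$
for some crossed homomorphism $c$.
\end{theorem}

This gives part (1) of Theorem~\ref{main}. It also shows that a fixed point
of $\iota$ has the form $[\phi_c] = \iota[\phi_c]$, so part (2) follows from
Lemma~\ref{extensions}. \qed

\subsection{Outline of paper}

Section~\ref{prelim} lists the standard facts that we use.
Sections~\ref{annihilation} and \ref{images} contain the two steps described
above, and Section~\ref{dichotomy} combines them by induction on the genus.

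Several ideas come from earlier work. Cutting the surface to lower the genus,
and using perfectness to remove unitriangular actions, go back to
\cite{FH, Kor}. A doubling inequality similar to \eqref{recursion}, for a
different quantity, appears in \cite[Lemma 2.2]{KW}. The use of the relation
\eqref{intro-rel} is due to Brevidelli, and versions of Theorem~\ref{step1}
are \cite[Corollary 4.3]{Br1} and \cite[Proposition 2.3]{KW}. For $g \geq 3$,
no punctures and at most one boundary component, an irreducible module
satisfying \eqref{intro-rel} is already known to be trivial or symplectic, as
a consequence of the structure theorems of \cite{Br2}; see
\cite[Theorem 2.4]{KW}. Building a linear map from vectors that obey the
transvection formula \eqref{law} is also the method of \cite[Lemma 2.6]{KW},
where the vectors form an equivariant family indexed by all oriented
nonseparating curves. Normalizing vectors along a tree is a familiar device
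from the theory of reflection groups. Our contribution is the direct proofs of
the two steps and the induction that joins them. We use none of the results
mentioned in this paragraph.

\subsubsection*{Notation}

A \emph{module} is a finite dimensional complex representation, and it is
\emph{trivial} if every group element acts as the identity. A \emph{curve} is
a simple closed curve avoiding the punctures. Two curves are called
\emph{disjoint} if they can be isotoped apart, so that \emph{every curve is
disjoint from itself}. On a given $\M{S}$-module, $L_a$ is the action of the
right-handed Dehn twist $t_a$, and
\[
 N_a = L_a - I .
\]

\section{Preliminaries}\label{prelim}

\subsection{Generalities on mapping class groups}

The following facts can be found in \cite{FM}. For $f \in \M{S}$ we have
$f t_a f^{-1} = t_{f(a)}$, and $\M{S}$ acts transitively on the isotopy
classes of nonseparating curves. Twists along disjoint curves commute. If $a$
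and $b$ meet transversely in one point, then the braid relation
$t_a t_b t_a = t_b t_a t_b$ holds. With a suitable sign for the intersection
form, an oriented curve $a$ satisfies
\begin{equation}\label{PL}
 \rho_0(t_a)x = x + \ip{[a]}{x}\,[a] \qquad (x \in \HC).
\end{equation}

\begin{theorem}[{\cite[Section 4.4.4]{FM}; see also \cite{LP}}]\label{tree}
For $g \geq 2$, the group $\M{S}$ is generated by the twists along a finite
set $\T$ of nonseparating curves with the following properties.
\begin{enumerate}
 \item[(1)] Any two curves of $\T$ are either disjoint or \emph{adjacent},
 meaning that they meet transversely in one point.
 \item[(2)] The adjacency graph on $\T$ is a tree.
 \item[(3)] The homology classes of the curves of $\T$ span $\HC$.
\end{enumerate}
\end{theorem}

For example, take the Lickorish curves $a_1, \dots, a_g$, $b_1, \dots, b_g$,
$c_1, \dots, c_{g-1}$, where $a_i$ meets only $b_i$, and $c_i$ meets only
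$b_i$ and $b_{i+1}$. Add $p+r$ disjoint curves, parallel to $a_1$ in $\bar S$
and meeting only $b_1$, so that each annulus between consecutive parallel
curves contains one puncture or one boundary component. We fix such a set
$\T$ and orient its curves arbitrarily.

The irreducibility of $\HC$ follows at once. By (3) and \eqref{PL}, a nonzero
submodule contains $[a]$ for some $a \in \T$. It then contains $[b]$ for every
$b$ adjacent to $a$, and so it is all of $\HC$ by (2) and (3).

\begin{theorem}[{see \cite[Section 5.1]{FM} and \cite{Kor02}}]\label{perfect}
For $g \geq 3$ and all $p, r \geq 0$, the group $\M{S}$ is perfect.
\end{theorem}

Indeed, the generators above are mutually conjugate, and a lantern relation
equates a product of four nonseparating twists with a product of three.

\subsection{Triviality of representation}

\begin{lemma}[{cf.\ \cite[Lemma 7.1]{Kor}}]\label{trivial}
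Let $g \geq 3$. An $\M{S}$-module is trivial if all its composition factors
are trivial. An $\M{S}$-module of dimension $1$ is trivial.
\end{lemma}

\begin{proof}
In both cases the image of $\M{S}$ is triangular in a suitable basis, hence
solvable. It is also perfect, so it is the trivial group.
\end{proof}

\begin{definition}
For $g \geq 3$, let $m_g$ be the least dimension of a nontrivial irreducible
$\M{S_{g,r}^p}$-module, the minimum being taken over all $p, r \geq 0$.
\end{definition}

Lemma~\ref{trivial} gives $m_g \geq 2$. This is the only bound that we need
in order to prove Theorem~\ref{main} for $g \geq 6$.

\section{Eigenvalue and an annihilation relation}\label{annihilation}

\begin{theorem}\label{step1}
Let $g \geq 4$, and let $V$ be a nontrivial $\M{S}$-module with
$\dim V < 2m_{g-1}$. Then $N_b N_a = 0$ for all disjoint nonseparating curves
$a$ and $b$, including $a=b$.
\end{theorem}

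\begin{proof}
Fix a nonseparating curve $a$, and let $R$ be the surface of genus $g-1 \geq 3$
obtained by removing an open annular neighborhood of $a$ from $S$. The image
of $\M{R} \to \M{S}$ commutes with $t_a$. It contains $t_b$ for every curve
$b$ disjoint from $a$, including $t_a$ itself.

Regard $V$ as an $\M{R}$-module. Since $\dim V < 2m_{g-1}$, at most one
factor in a composition series is nontrivial. We can therefore choose
submodules $W' \subset W \subset V$ such that $W/W'$ is irreducible and all
composition factors of $W'$ and of $V/W$ are trivial. By Schur's lemma, $L_a$
acts on $W/W'$ as a scalar $\lambda$.

The operator $L_a - \lambda I$ is an $\M{R}$-endomorphism of $V$. Its image
$U$ has the submodule $(L_a - \lambda I)W \subset W'$, and the quotient of $U$
by this submodule is a quotient of $V/W$. Hence all composition factors of
$U$ are trivial, and $\M{R}$ acts trivially on $U$ by Lemma~\ref{trivial}. In
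particular $N_b(L_a - \lambda I) = 0$, that is,
\begin{equation}\label{lambda}
 N_b N_a = (\lambda - 1) N_b \quad \text{for every $b$ disjoint from $a$.}
\end{equation}
By conjugation, \eqref{lambda} holds for every nonseparating $a$, with the
same $\lambda$.

Suppose that $\lambda \neq 1$. If $a$ and $b$ are disjoint and nonseparating,
then $N_a$ and $N_b$ commute, so \eqref{lambda} gives
\[
 (\lambda-1)N_b = N_bN_a = N_aN_b = (\lambda-1)N_a .
\]
Thus $L_a = L_b$. The same equality holds when $a$ and $b$ meet once, since
they then lie in a one-holed torus and some nonseparating curve is disjoint
from both. So all the generators of Theorem~\ref{tree} have the same image.
The image of $\M{S}$ is then cyclic, and hence trivial by
Theorem~\ref{perfect}. This contradiction shows that $\lambda = 1$.
\end{proof}

\section{The images of generators of $\M{S}$}\label{images}

The next theorem needs no bound on the dimension.

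\begin{theorem}\label{step2}
Let $g \geq 2$, and let $V$ be a nontrivial irreducible $\M{S}$-module such
that $N_bN_a = 0$ for all disjoint $a, b \in \T$, including $a = b$. Then
$V \cong \HC$.
\end{theorem}

\begin{proof}
Since $V$ is irreducible and nontrivial, it has no nonzero fixed vector.
Since the twists along $\T$ generate, this means that
\begin{equation}\label{nofixed}
 \bigcap_{e \in \T} \ker N_e = 0 .
\end{equation}

Let $a, b \in \T$ be adjacent. We expand $L_aL_bL_a = L_bL_aL_b$ and use
$N_a^2 = N_b^2 = 0$ to get
\[
 N_a + N_aN_bN_a = N_b + N_bN_aN_b .
\]
A tree has no triangles, so each $e \in \T$ is disjoint from $a$ or from $b$.
Left multiplication by $N_e$ therefore annihilates one side of this equality,
and hence both. By \eqref{nofixed}, both sides are zero. In other words,
\begin{equation}\label{TL}
 N_aN_b v = -v \quad \text{for adjacent $a, b \in \T$ and $v \in N_aV$.}
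\end{equation}

We now choose a vector $v_e \in N_eV$ for each $e \in \T$. Take as the root
of the tree a curve $o$ with $N_o \neq 0$, and let $v_o$ be any nonzero vector
of $N_oV$. Moving away from the root, define
\[
 v_b = \ip{[b]}{[a]}\, N_b v_a \quad \text{when $a$ is the parent of $b$.}
\]
Here $\ip{[b]}{[a]} = \pm 1$. We claim that
\begin{equation}\label{law}
 N_e v_d = \ip{[e]}{[d]}\, v_e \quad \text{for all $d, e \in \T$.}
\end{equation}
If $d$ and $e$ are disjoint, both sides vanish. If $d$ is the parent of $e$,
this is the definition of $v_e$. If $e$ is the parent of $d$, then \eqref{TL}
gives
\[
 N_ev_d = \ip{[d]}{[e]}\, N_eN_dv_e = -\ip{[d]}{[e]}\, v_e
        = \ip{[e]}{[d]}\, v_e .
\]

Suppose that $\sum_{d \in \T} z_d [d] = 0$ in $\HC$, with $z_d \in \C$. By
\eqref{law}, every $N_e$ annihilates $\sum_d z_d v_d$, so this vector is zero
by \eqref{nofixed}. As the classes $[d]$ span $\HC$, there is a well defined
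linear map $u : \HC \to V$ with $u([d]) = v_d$ for all $d \in \T$. Comparing
\eqref{law} with \eqref{PL}, we see that $u \circ \rho_0(t_e) = L_e \circ u$
for all $e \in \T$. Thus $u$ is a homomorphism between irreducible modules.
It is nonzero because $v_o \neq 0$, so it is an isomorphism.
\end{proof}

\section{A dichotomy of representations}\label{dichotomy}

\subsection{Induction on the genus}

\begin{theorem}\label{irreducible}
Let $g \geq 4$. Every nontrivial irreducible $\M{S}$-module of dimension at
most $2g+1$ is isomorphic to $\HC$.
\end{theorem}

\begin{proof}
By Theorems~\ref{step1} and \ref{step2}, every nontrivial irreducible
$\M{S}$-module of dimension less than $2m_{g-1}$ is isomorphic to $\HC$. It
is therefore enough to show that $m_{g-1} \geq g+1$. The same statement,
applied to all surfaces of genus $h$, gives
\begin{equation}\label{recursion}
 m_h \geq \min\{2m_{h-1},\, 2h\} \qquad (h \geq 4).
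\end{equation}
Starting from $m_3 \geq 2$, we obtain in turn
\[
 m_4 \geq 4, \qquad m_5 \geq 8, \qquad
 m_h \geq 2h \quad \text{for all $h \geq 6$.}
\]
Hence $m_{g-1} \geq g+1$ for every $g \geq 6$.

Only for $g = 4$ and $5$ do we quote an earlier theorem on representations.
By Franks--Handel \cite[Theorem 1.1]{FH} and Korkmaz \cite[Theorem 1]{Kor},
every homomorphism $\M{S_{3,r}^p} \to \GL(n,\C)$ with $n \leq 5$ is trivial.
So $m_3 \geq 6$, and \eqref{recursion} gives $m_4 \geq 8$. These bounds settle
the two remaining cases.
\end{proof}

\subsection{Proof of Theorem \ref{surj}}

Let $V$ be a nontrivial $\M{S}$-module of dimension $2g+1$. By
Lemma~\ref{trivial} it has a nontrivial composition factor, and by
Theorem~\ref{irreducible} this factor is $\HC$. There is exactly one other
factor, which has dimension $1$ and is therefore trivial. So one of the
following holds.
\begin{itemize}
 \item[(A)] $\HC$ is a submodule of $V$. Extend a basis of $\HC$ to a basis
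 of $V$. The action then has the form \eqref{phic}, so the class of $V$ is
 $[\phi_c]$ for a crossed homomorphism $c$.
 \item[(B)] $\HC$ is a quotient of $V$. Then $\HC \cong \HC^*$ is a submodule
 of $V^*$. By case (A) applied to $V^*$, the class of $V$ is $\iota[\phi_c]$
 for a crossed homomorphism $c$.
\end{itemize}
This proves Theorem~\ref{surj}, and with it Theorem~\ref{main}. \qed

\begin{remark}
By Lemma~\ref{trivial} and Theorem~\ref{irreducible}, a nontrivial module of
dimension at most $2g$ is isomorphic to $\HC$. For $g \geq 6$, the argument
thus also gives an independent proof of the theorems of Franks--Handel and
Korkmaz recalled in the introduction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Br1}
T.~Brevidelli, \emph{Lower bounds for faithful linear representations of
subgroups of the mapping class group}, arXiv:2510.12591.

\bibitem{Br2}
T.~Brevidelli, \emph{On the kernels of mapping class group representations of
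dimension at most $g(g-1)$}, arXiv:2612.01997.

\bibitem{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton
Mathematical Series, vol.~49, Princeton University Press, 2012.

\bibitem{FH}
J.~Franks and M.~Handel, \emph{Triviality of some representations of
$\mathrm{MCG}(S_g)$ in $\mathrm{GL}(n,\C)$, $\mathrm{Diff}(S^2)$ and
$\mathrm{Homeo}(\mathbb T^2)$}, Proc. Amer. Math. Soc. \textbf{141} (2013),
2951--2962.

\bibitem{Kas}
Y.~Kasahara, \emph{Crossed homomorphisms and low dimensional representations
of mapping class groups of surfaces}, Trans. Amer. Math. Soc. \textbf{377}
(2024), 1183--1218; arXiv:2202.06368.

\bibitem{KSZZ}
J.~Kaufmann, N.~Salter, Z.~Zhang, and X.~Zhong, \emph{Linear representations
of the mapping class group of dimension at most $3g-3$}, arXiv:2507.11365.

\bibitem{KW}
I.~Kim and X.~Wan, \emph{Dimensions and rigidity of complex representations
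of mapping class groups}, arXiv:2612.25682.

\bibitem{Kor02}
M.~Korkmaz, \emph{Low-dimensional homology groups of mapping class groups:
a survey}, Turkish J. Math. \textbf{26} (2002), 101--114.

\bibitem{Kor}
M.~Korkmaz, \emph{Low-dimensional linear representations of mapping class
groups}, J. Topol. \textbf{16} (2023), 899--935.

\bibitem{LP}
C.~Labru\`ere and L.~Paris, \emph{Presentations for the punctured mapping
class groups in terms of Artin groups}, Algebr. Geom. Topol. \textbf{1}
(2001), 73--114.

\bibitem{Mor}
S.~Morita, \emph{Families of Jacobian manifolds and characteristic classes of
surface bundles.~I}, Ann. Inst. Fourier (Grenoble) \textbf{39} (1989),
777--810.

\bibitem{Tra}
R.~Trapp, \emph{A linear representation of the mapping class group
$\mathcal M$ and the theory of winding numbers}, Topology Appl. \textbf{43}
(1992), 47--64.

\bibitem{Zho}
X.~Zhong, \emph{Rigidity of the period map up to finite covers},
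arXiv:2608.29351.

\end{thebibliography}

\end{document}
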